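\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\SL{\mathrm{SL}}
\def\q{/ \! /}
\def\cwt{\overline{wt}}
\def\pr{\mathrm{pr}}
\def\Ql{Q_{\mathrm{long}}}

\begin{document}

\title[Saturation for torus actions on flag spaces]{Saturation for torus actions on flag spaces of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F \q T$ be the G.I.T. quotient of a flag manifold of a complex semisimple group $G$ by a maximal torus, taken with respect to the line bundle $L_\lambda$ twisted by a weight $\mu$. For $G=\SL(n,\C)$ and $\lambda-\mu$ in the root lattice, Howard proved that the invariant sections of $L_\lambda$ have no common zero on the semistable set. He also showed that this fails for $\mathrm{SO}(5,\C)$.

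We extend the theorem to every $G$, under the weakest possible congruence condition on $(\lambda,\mu)$. In particular, when $\lambda-\mu$ is in the root lattice the conclusion holds for $L_\lambda^{\otimes d}$, where for simple $G$ the integer $d$ is the least common multiple of the coefficients of the highest root. This exponent is optimal in every type. For $\mu=0$ it follows that $L_\lambda$ is base point free on $F\q T$ as soon as it descends to $F \q T$.

We also deduce that every $T$-orbit closure in $F$ becomes normal after dividing by a finite subgroup of $T$ which depends only on $G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quotients $F\q T$ of flag manifolds by a maximal torus are the weight varieties of Knutson \cite{Knutson}. A basic question about them is which degree of invariants is needed to detect every semistable flag. For $\SL(n,\C)$, Howard \cite{Howard} showed that degree one suffices whenever $\lambda-\mu$ lies in the root lattice; the Grassmannian case goes back to White \cite{White}. Howard and McAllister \cite{HM} used this to bound the degrees of generators of the ring of invariants. Both papers point to a counterexample for $\mathrm{SO}(5,\C)$.

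For the other groups, Kumar \cite{Kumar} found all $\lambda$ for which $L_\lambda$ descends to the untwisted quotient. Descent is necessary for the invariants of degree one to suffice. Projective normality has been established for certain particular quotients, see \cite{NPJ,NS}. On the combinatorial side, Vall\'ee \cite{Vallee} recently proved a dyadic integer decomposition property for generalized permutohedra of type $B$, with an exponent which is uniform in each dimension. We know of no earlier analogue of Howard's theorem for all flag manifolds of a group of another type.

Theorem \ref{main} is such an analogue, for all semisimple groups. Its hypothesis is a congruence condition on $(\lambda,\mu)$ which reduces to Howard's in type $A$ and cannot be weakened to any other congruence condition. It shows that the least power of $L_\lambda$ which works for all $\lambda$ and $\mu$ with $\lambda-\mu$ in the root lattice is
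\[
\begin{array}{c|ccccc}
\text{type} & A_n & B_n,\,C_n,\,D_n & G_2,\,E_6 & F_4,\,E_7 & E_8\\ \hline
\text{power} & 1&2&6&12&60
\end{array}
\]
It also shows that each line bundle which descends by Kumar's theorem is base point free on the quotient.

The proof is a study of weight polytopes. The classical groups are handled by lifting the polytope to a special linear group, and $G_2$ and $F_4$ by lifting it to $D_4$ and $E_6$. The main work is in type $E$, where we rely on two facts.
\begin{itemize}
\item There is a prime $p$, equal to $3,2,5$ for $E_6,E_7,E_8$, whose highest power in the table is needed for only one class of sublattices generated by roots. These sublattices have full rank and cyclic quotient (Lemma \ref{lattices}).
\item In a polytope, some $p$-tuple of points with a prescribed barycenter can be moved continuously to its own cyclic shift, keeping the barycenter fixed and staying on faces of small dimension (Lemma \ref{barycenter}).
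\end{itemize}

\begin{remark}
The second fact is a one-parameter version of a theorem of Dobbins \cite{Dobbins}, and our proof of it adapts the method of Blagojevi\'c, Frick and Ziegler \cite{BFZ}. The lifting used for the classical groups is close to the use of enveloping matroids in \cite{EFLS}. Howard's theorem and Kumar's computation of the descent lattice are inputs to our argument.
\end{remark}

Howard's second result was that $T$-orbit closures in type $A$ are projectively normal. In other types they need not be normal, see \cite{CK}. In \S\ref{normality} we show that normality is restored by a fixed finite quotient.

\section{The construction of $F\q T$ and statement of main theorem}

\subsection{Notions from representation theory}

Let $G$ be a simply connected semisimple complex group with maximal torus $T$ and Borel subgroup $B\supset T$. We write $R$ for the root system, $W$ for the Weyl group, and $Q\subset\Lambda$ for the root and weight lattices. The space $\Lambda_\R=\Lambda\otimes\R$ carries a $W$-invariant inner product. The character of $T$ attached to $\nu\in\Lambda$ is $e^\nu$, and $\dot w\in N(T)$ is a representative of $w\in W$.

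\subsubsection{Line bundles and linearizations}

For a dominant weight $\lambda$, let $V_\lambda=\bigoplus_\nu V_\lambda[\nu]$ be the irreducible representation with highest weight vector $v_\lambda$. Let $F=G/P_\lambda$ be the orbit of the line $[v_\lambda]$ in $\mathbb{P}(V_\lambda)$, and let $L_\lambda$ be the restriction of $\mathcal{O}(1)$. Then $H^0(F,L_\lambda^{\otimes N})=V_{N\lambda}^*$.

Given a weight $\mu$, the \emph{$\mu$-linearization} of $L_\lambda$ is the natural action of $T$ multiplied by $e^\mu$. The invariant sections of $L_\lambda^{\otimes N}$ are then the linear forms which factor through the projection $V_{N\lambda}\to V_{N\lambda}[N\mu]$.

\subsubsection{Admissible pairs}

A \emph{root basis} is a subset $\B\subset R$ which is a basis of the vector space $\Lambda_\R$. It need not generate $Q$. Put
\[
\Gamma=\Gamma(R)=\bigcap_{\B}\Z\B ,
\]
the intersection over all root bases, and let $d=d(R)$ be the exponent of the finite group $Q/\Gamma$. The lattice $\Gamma$ is $W$-stable, and it is the direct sum of the corresponding lattices for the irreducible components of $R$.

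The lattices $\Z\B$ are exactly the root lattices of the semisimple subgroups of $G$ containing $T$. Their intersection was computed by Kumar \cite[Theorem 3.10 and its proof]{Kumar}:
\begin{equation}\label{table}
\begin{array}{c|c|c}
R&\Gamma&d\\ \hline
A_n&Q&1\\
B_n\ (n\ge3),\ C_n\ (n\ge2),\ D_n\ (n\ge5)&2\Z^n&2\\
D_4,\ E_6,\ E_7,\ E_8&d\Lambda&2,\ 6,\ 12,\ 60\\
G_2&2\Ql&6\\
F_4&6\Ql&12
\end{array}
\end{equation}
Here $\Z^n$ refers to the usual coordinates, and $\Ql$ is the lattice generated by the long roots. In each case $d$ is the least common multiple of the coefficients of the highest root.

\begin{definition}
A pair of weights $(\lambda,\mu)$, with $\lambda$ dominant, is \emph{admissible} if $w\lambda-\mu\in\Gamma$ for all $w\in W$.
\end{definition}

In type $A$ this says only that $\lambda-\mu\in Q$. In any type, if $\lambda-\mu\in Q$ then $(d\lambda,d\mu)$ is admissible.

\subsection{The G.I.T. construction}

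The pair $(\lambda,\mu)$ defines the quotient
\[
F\q T=\mathrm{Proj}\bigoplus_{N\ge0}H^0(F,L_\lambda^{\otimes N})^T .
\]
A point of $F$ is \emph{$\mu$-semistable} if some invariant section of a positive power of $L_\lambda$ is nonzero there. These points form an open set $F^{ss}$ which maps onto $F\q T$. We say that $L_\lambda$ \emph{descends} if its restriction to $F^{ss}$ is equivariantly isomorphic to the pullback of a line bundle on $F\q T$.

\begin{definition}
The pair $(\lambda,\mu)$ is \emph{saturated} if at each $\mu$-semistable point of $F$ some invariant section of $L_\lambda$ itself is nonzero.
\end{definition}

For a saturated pair the invariant sections give equivariant local trivializations with invariant transition functions. So $L_\lambda$ descends, to an ample and base point free line bundle on $F\q T$; see \cite[\S2]{Howard}. In our terminology, the main theorem of \cite{Howard} states that \emph{for $G=\SL(n,\C)$ every pair with $\lambda-\mu\in Q$ is saturated}. The next three results are proved in \S\ref{saturation}.

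\begin{theorem}[Main Theorem]\label{main}
Let $G$ be any simply connected semisimple complex group, and let $(\lambda,\mu)$ be admissible. Then for every $\mu$-semistable $x\in F$ there is a $T$-invariant section $s$ of $L_\lambda$ with $s(x)\neq0$.
\end{theorem}

\begin{corollary}\label{exponent}
Let $N\geq 1$. The pair $(N\lambda,N\mu)$ is saturated for all dominant $\lambda$ and all $\mu\in\lambda+Q$ if and only if $d$ divides $N$.
\end{corollary}

For a root basis $\B$, let $W_\B$ be the Weyl group of $R\cap\Z\B$. Call $\mu$ \emph{central} for $\lambda$ if it lies in the convex hull of $W_\B\, w\lambda$ for every $\B$ and every $w\in W$. Each of these orbits has barycenter $0$, so $\mu=0$ is central for every $\lambda$. If $\lambda$ is regular, all these convex hulls are neighborhoods of $0$.

\begin{theorem}\label{converse}
\begin{enumerate}
\item[(a)] If $\mu$ is central for $\lambda$, in particular if $\mu=0$, then
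\[
(\lambda,\mu)\text{ is admissible}\iff(\lambda,\mu)\text{ is saturated}\iff L_\lambda\text{ descends}.
\]
\item[(b)] If $(\lambda,\mu)$ is not admissible, then for every $N\ge1$ there is a dominant $\lambda'\in\lambda+N\Lambda$ such that $(\lambda',\mu)$ is not saturated.
\item[(c)] There is a constant $C=C(G)$ with the following property. If every nonzero coefficient of $\lambda$ in the fundamental weights is at least $C$, then for every $\mu$ the pair $(\lambda,\mu)$ is saturated if and only if $L_\lambda$ descends.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) says that Theorem \ref{main} is false under any weaker congruence hypothesis. We do not know whether descent implies saturation for every single pair. The pairs left open are those which are not admissible, with $\mu$ not central and some nonzero coefficient of $\lambda$ less than $C$.
\end{remark}

\section{Weight polytopes and their faces}

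\subsection{Weight polytopes}

For $g\in G$, let $wt_\lambda(g)$ be the set of weights $\nu$ such that $gv_\lambda$ has a nonzero component in $V_\lambda[\nu]$. Its convex hull is the \emph{weight polytope} $\cwt_\lambda(g)$. Both depend only on the point $x=[gv_\lambda]$, and we sometimes write $x$ in place of $g$. The following lemma appears in \cite[\S3]{Howard} for $\SL(n,\C)$.

\begin{lemma}\label{sum}
For dominant $\lambda$ and $\lambda'$ we have $wt_{\lambda+\lambda'}(g)=wt_\lambda(g)+wt_{\lambda'}(g)$.
\end{lemma}

\begin{proof}
The embedding $V_{\lambda+\lambda'}\subset V_\lambda\otimes V_{\lambda'}$ sends $gv_{\lambda+\lambda'}$ to $gv_\lambda\otimes gv_{\lambda'}$. The tensor product is the direct sum of the spaces $V_\lambda[\nu]\otimes V_{\lambda'}[\nu']$, so no cancellation occurs.
\end{proof}

It follows that $[gv_\lambda]$ is $\mu$-semistable exactly when $\mu\in\cwt_\lambda(g)$. Thus $(\lambda,\mu)$ is saturated if and only if, for every $g\in G$,
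\[
\mu\in\cwt_\lambda(g)\ \Longrightarrow\ \mu\in wt_\lambda(g).
\]

\subsection{Faces}

Let $\sigma$ be a face of $\cwt_\lambda(g)$; faces are always nonempty. Let $\vec\sigma$ be the linear subspace parallel to its affine hull, and put $R_\sigma=R\cap\vec\sigma$ and $Q_\sigma=Q\cap\vec\sigma$. Part (a) of the next lemma is essentially due to Gel'fand and Serganova \cite{GS}.

\begin{lemma}\label{faces}
\begin{enumerate}
\item[(a)] The vertices of $\cwt_\lambda(g)$ lie in $W\lambda$. The set $R_\sigma$ spans $\vec\sigma$, and $Q_\sigma=\Z R_\sigma$.
\item[(b)] The simply connected group with root system $R_\sigma$ has a dominant weight $\lambda'$ and an element $g'$ such that the orthogonal projection $\pr:\Lambda_\R\to\vec\sigma$ maps $\sigma$ bijectively onto $\cwt_{\lambda'}(g')$, and $\sigma\cap wt_\lambda(g)$ onto $wt_{\lambda'}(g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear forms whose maximum on the polytope is attained exactly on $\sigma$ form an open cone in the annihilator of $\vec\sigma$. So we may choose among them a cocharacter $\xi$ which kills no root outside $R_\sigma$. Its centralizer $H$ is a Levi subgroup with root system $R_\sigma$. Let $U$ be the unipotent group generated by the root subgroups on which $\xi$ is negative.

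By the Bruhat decomposition, $g\in uh\dot wB$ with $u\in U$, $h\in[H,H]$ and $w\in W$. The vector $h\dot wv_\lambda$ is an eigenvector of $\xi$, and applying $u$ only adds terms on which $\xi$ is smaller. Hence $\sigma\cap wt_\lambda(g)$ is the set of weights occurring in $h\dot wv_\lambda$. These weights lie in $w\lambda+\Z R_\sigma$. So $R_\sigma$ spans $\vec\sigma$, and if $\sigma$ is a vertex then it is $w\lambda$. A simple system of the Levi subsystem $R_\sigma$ extends to one of $R$, which gives $Q_\sigma=\Z R_\sigma$.

Finally, $\dot wv_\lambda$ is a highest weight vector for $[H,H]$ with respect to the Borel subgroup $[H,H]\cap\dot wB\dot w^{-1}$, and restriction of weights to $[H,H]$ is given by $\pr$. This proves (b).
\end{proof}

\begin{corollary}\label{facecrit}
Suppose that Theorem \ref{main} holds for the root system $R_\sigma$, and let $m\geq1$ satisfy $mQ_\sigma\subset\Gamma(R_\sigma)$. If $y\in\sigma$ and $m(y-v)\in\Gamma(R_\sigma)$ for some vertex $v$ of $\sigma$, then $my\in wt_{m\lambda}(g)$.
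\end{corollary}

\begin{proof}
Apply Lemma \ref{faces}(b) to the face $m\sigma$ of $\cwt_{m\lambda}(g)$, obtaining $\lambda'$ and $g'$. The point $\pr(mv)$ is a vertex of $\cwt_{\lambda'}(g')$, so it is conjugate to $\lambda'$ under the Weyl group of $R_\sigma$. For $w$ in that group,
\[
w\,\pr(mv)-\pr(my)=m(wv-v)+m(v-y)\in\Gamma(R_\sigma).
\]
Hence $(\lambda',\pr(my))$ is admissible, and so $\pr(my)\in wt_{\lambda'}(g')$.
\end{proof}

\subsection{Lifting to a larger group}

Let $\phi:G\to\widetilde G$ be a homomorphism of simply connected semisimple groups which carries $T$, $B$ and $N(T)$ into $\widetilde T$, $\widetilde B$ and $N(\widetilde T)$. Then $W$ acts on $\widetilde\Lambda_\R$. Let $\pi:\widetilde\Lambda_\R\to\Lambda_\R$ be the restriction map.

\begin{lemma}\label{lift}
Let $\iota:\Lambda_\R\to\widetilde\Lambda_\R$ be a $W$-equivariant affine map with $\pi\circ\iota=\mathrm{id}$. If $(\iota\lambda,\iota\mu)$ is a saturated pair of weights of $\widetilde G$, with $\iota\lambda$ dominant, then $(\lambda,\mu)$ is saturated.
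\end{lemma}

\begin{proof}
The vector $v=v_{\iota\lambda}$ is a highest weight vector of weight $\lambda$ for $G$, so it generates a copy of $V_\lambda$. Therefore
\[
wt_\lambda(g)=\pi\big(wt_{\iota\lambda}(\phi g)\big).
\]
Let $w\lambda$ be a vertex of $\cwt_\lambda(g)$. Since $V_\lambda[w\lambda]$ is a line, the component of $gv$ of $T$-weight $w\lambda$ is a nonzero multiple of $\dot wv$. This vector has $\widetilde T$-weight $w\,\iota\lambda=\iota(w\lambda)$. So $\iota(w\lambda)\in wt_{\iota\lambda}(\phi g)$.

As $\iota$ is affine, it therefore maps $\cwt_\lambda(g)$ into $\cwt_{\iota\lambda}(\phi g)$. If $\mu\in\cwt_\lambda(g)$, the hypothesis gives $\iota\mu\in wt_{\iota\lambda}(\phi g)$. Applying $\pi$ gives $\mu\in wt_\lambda(g)$.
\end{proof}

\section{Saturation properties of weight polytopes}\label{saturation}

\subsection{The classical groups}

\begin{proposition}\label{classical}
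Theorem \ref{main} holds in types $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge5)$.
\end{proposition}

\begin{proof}
Here $\Gamma=2\Z^n$. Since $\lambda-w\lambda\in2\Z^n$ for all $w$, the numbers $\lambda_i\pm\lambda_j$ with $i\neq j$ are even integers. Also $\lambda-\mu\in 2\Z^n$. So all coordinates of $\lambda$ and $\mu$ are integers of one parity $c\in\{0,1\}$. Using the diagram automorphism in type $D$, we may assume $\lambda_n\ge0$, and hence $\lambda_n\ge c$.

Let $\phi:G\to\SL(\ell,\C)$ be the standard representation. Index its weight basis by $1,\dots,n,0,-n,\dots,-1$, in this order, where $0$ occurs only in type $B$. Then $B$ acts by upper triangular matrices, and $W$ permutes the indices compatibly with negation. The restriction map is $\pi(y)_i=y_i-y_{-i}$. Define
\[
\iota(\nu)_{i}=\frac{c+\nu_i}2,\qquad\iota(\nu)_0=0,\qquad\iota(\nu)_{-i}=\frac{c-\nu_i}2\qquad(1\le i\le n).
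\]
This map is affine and $W$-equivariant, and $\pi\circ\iota=\mathrm{id}$.

The vectors $\iota\lambda$ and $\iota\mu$ are integral and both have coordinate sum $nc$, so they differ by an element of the root lattice of $\SL(\ell,\C)$. The coordinates of $\iota\lambda$ are weakly decreasing because $\lambda_n\ge c$. By Howard's theorem $(\iota\lambda,\iota\mu)$ is saturated, and Lemma \ref{lift} applies.
\end{proof}

\subsection{Tuples with a given barycenter}\label{tuples}

Let $\Delta$ be a polytope, $z\in\Delta$ a point and $p$ a prime. The group $\Z/p$ acts by cyclic shifts on the nonempty polytope
\[
\Pi=\{(y_1,\dots,y_p)\in\Delta^p\mid y_1+\dots+y_p=pz\}.
\]
For a face $\Phi$ of $\Pi$, let $\sigma_1(\Phi)\times\dots\times\sigma_p(\Phi)$ be the smallest face of $\Delta^p$ containing $\Phi$. Then $\Phi$ is the intersection of this product with $\Pi$, and it meets the relative interior of the product. Hence
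\begin{equation}\label{hull}
\mathrm{aff}\,\Phi=\Big\{u\in\prod_j\mathrm{aff}\,\sigma_j(\Phi)\ \Big|\ \sum_ju_j=pz\Big\},
\end{equation}
and consequently
\begin{equation}\label{dim}
\dim\Phi=\sum_j\dim\sigma_j(\Phi)-\dim\sum_j\vec\sigma_j(\Phi).
\end{equation}
Let $K_k$ be the union of the faces $\Phi$ such that $\dim\sigma_j(\Phi)\le k$ for all $j$. It is a subcomplex of $\Pi$, stable under $\Z/p$.

\begin{lemma}\label{barycenter}
If $\dim\Delta<pk$, then $K_k$ has a connected component which is stable under $\Z/p$.
\end{lemma}

\begin{proof}
We use Dold's theorem \cite{Dold}, \cite[Theorem 6.2.6]{Matousek}: there is no equivariant map from an $n$-connected $\Z/p$-space to a free finite $\Z/p$-complex of dimension at most $n$.

Suppose the lemma is false. Then $\Z/p$ acts freely on the set of components of $K_k$, which may be empty. Let $\mathcal Y$ be the poset whose elements are these components and the nonempty proper subsets of $\{1,\dots,p\}$. Subsets are ordered by inclusion, and each component lies below each subset. The group fixes no element of $\mathcal Y$, and a chain has at most $p$ elements. So the order complex of $\mathcal Y$ is free, of dimension at most $p-1$.

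Let $\mathcal X$ be the poset of faces of $\Pi$ of dimension at most $p$. Its order complex subdivides the $p$-skeleton of the contractible complex $\Pi$, so it is $(p-1)$-connected. For $\Phi\in\mathcal X$, equation \eqref{dim} gives
\[
\sum_j\dim\sigma_j(\Phi)\le p+\dim\Delta<p(k+1).
\]
Thus $J(\Phi)=\{j\mid\dim\sigma_j(\Phi)>k\}$ is a proper subset of $\{1,\dots,p\}$. Send $\Phi$ to $J(\Phi)$ if this set is nonempty, and otherwise to the component of $K_k$ containing $\Phi$. This is an equivariant order preserving map $\mathcal X\to\mathcal Y$, contrary to Dold's theorem.
\end{proof}

\subsection{The groups $D_4$, $E_6$, $E_7$ and $E_8$}

In this subsection $R$ is one of these four systems, so that $\Gamma=d\Lambda$. We attach to $R$ the following integers.
\[
\begin{array}{c|ccccc}
R&d&p&q&m&k\\ \hline
D_4&2&2&2&1&3\\
E_6&6&3&3&2&3\\
E_7&12&2&4&6&4\\
E_8&60&5&5&12&3
\end{array}
\]
Here $d=pm$, and $q$ is the largest power of $p$ dividing $d$. In each row $p\Lambda\subset Q$ and $\mathrm{rank}\,R<pk$. By a Levi subsystem we mean the intersection of $R$ with a linear subspace.

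\begin{lemma}\label{lattices}
\begin{enumerate}
\item[(a)] If $R'$ is a proper Levi subsystem, then $m\,\Z R'\subset\Gamma(R')$.
\item[(b)] The number $m/(q-1)$ is an integer. If $R'$ is a Levi subsystem of rank at most $k$, then $\frac m{q-1}\Z R'\subset\Gamma(R')$.
\item[(c)] Let $\B$ be a root basis with $mQ\not\subset\Z\B$. Then $Q/\Z\B$ is cyclic of order $q$. The group
\[
M=\{\gamma\in Q\mid m\gamma\in\Z\B\}
\]
is the unique maximal proper subgroup of $Q$ containing $\Z\B$, and $p\Lambda\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The components of $R'$ have type $A$ when $R=D_4$. They have type $A$ or $D$ when $R=E_6$. For $R=E_7$ the type $E_6$ may also occur, and for $R=E_8$ the types $E_6$ and $E_7$. In each case $d(R')$ divides $m$ by \eqref{table}.

(b) The values of $m/(q-1)$ are $1,1,2,3$. A simply laced system of rank at most $3$ has only components of type $A$. In rank $4$ the only further possibility is $D_4$, and $d(D_4)=2$.

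(c) The exponent of $Q/\Z\B$ divides $d$ but not $d/p$, so it is divisible by $q$. Hence there is a linear form $\eta$ on $\Lambda_\R$, integral on $\B$, which induces a character $Q\to\R/\Z$ of order $q$. Being integral on a root basis, $\eta$ is a vertex of an alcove. Translation by the coroot lattice does not change the character, and we may replace $\B$ by a $W$-conjugate. So we may assume that $\eta=\varpi_i^\vee/a_i$, where $\varpi_i^\vee$ is a fundamental coweight and $a_i$ is the corresponding coefficient of the highest root. This character has order $a_i$, so $a_i=q$.

The roots on which $\eta$ is integral form a subsystem whose root lattice has index $a_i$ in $Q$. Its Dynkin diagram is the extended diagram of $R$ with the node $i$ removed \cite{BdS}. In our four cases exactly one node has $a_i=q$, and the subsystem is
\[
4A_1,\qquad3A_2,\qquad2A_3+A_1,\qquad2A_4
\]
respectively. All components have type $A$, so by the first line of \eqref{table} the set $\B$ generates the root lattice of this subsystem. Thus $Q/\Z\B$ has order $q$. It has a character of order $q$, so it is cyclic.

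Since $\gcd(m,q)=q/p$, the group $M$ has index $p$ in $Q$, and a cyclic $p$-group has only one maximal proper subgroup. Finally $p\Lambda\subset Q$ and $mp\Lambda=\Gamma\subset\Z\B$, so $p\Lambda\subset M$.
\end{proof}

\begin{proposition}\label{typeE}
Theorem \ref{main} holds in types $D_4$, $E_6$, $E_7$ and $E_8$.
\end{proposition}

\begin{proof}
We treat $D_4$ before $E_7$. Then in each case Theorem \ref{main} is known for all Levi subsystems of rank at most $k$, since these are $D_4$ or products of systems of type $A$.

Let $(\lambda,\mu)$ be admissible. For a simple root $\alpha$ we have $\langle\lambda,\alpha^\vee\rangle\alpha=\lambda-s_\alpha\lambda\in d\Lambda$. Pairing with an adjacent simple coroot shows that $d$ divides $\langle\lambda,\alpha^\vee\rangle$. So $\lambda=d\lambda_0$ and $\mu=d\mu_0$ with $\lambda_0,\mu_0\in\Lambda$.

Suppose, for a contradiction, that $\mu$ lies in $\cwt_\lambda(g)$ but not in $wt_\lambda(g)$. Form $\Pi$ and $K=K_k$ as in \S\ref{tuples}, with $\Delta=\cwt_{\lambda_0}(g)$ and $z=\mu_0$. For a face $\Phi$ of $K$, put
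\[
Q_\Phi=Q_{\sigma_1(\Phi)}+\dots+Q_{\sigma_p(\Phi)}.
\]
All vertices of $\Delta$ lie in $\lambda_0+Q$. We will attach to each vertex of $K$ a label which is changed by the cyclic shift but is constant along edges.

\medskip
\emph{Step 1: two kinds of points which $K$ cannot contain.}
Let $y\in K$. For each $j$ choose a face $\sigma_j$ of $\Delta$ of dimension at most $k$ containing $y_j$, and a vertex $v_j$ of $\sigma_j$. We claim that
\begin{equation}\label{bad1}
m(y_j-v_j)\notin\Gamma(R_{\sigma_j})\quad\text{for some }j.
\end{equation}
Otherwise Corollary \ref{facecrit} and Lemma \ref{lattices}(b) give $my_j\in wt_{m\lambda_0}(g)$ for all $j$. Then $\mu=\sum_jmy_j$ lies in $wt_\lambda(g)$ by Lemma \ref{sum}, contrary to our assumption. It follows that also
\begin{equation}\label{bad2}
(q-1)(y_j-\lambda_0)\notin Q\quad\text{for some }j.
\end{equation}
Indeed, otherwise $(q-1)(y_j-v_j)\in Q_{\sigma_j}$ for all $j$, and Lemma \ref{lattices}(b) contradicts \eqref{bad1}.

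\medskip
\emph{Step 2: the label of a vertex.}
Let $y$ be a vertex of $K$, put $\sigma_j=\sigma_j(y)$, and choose a vertex $v_j$ of each $\sigma_j$. By \eqref{dim} the sum of the spaces $\vec\sigma_j$ is direct. Put
\[
\delta=\sum_j(y_j-v_j)=p(\mu_0-v_1)+\sum_j(v_1-v_j).
\]
Since $p\Lambda\subset Q$, we have $\delta\in Q$.

By \eqref{bad1} we can choose root bases $\B_j$ of the systems $R_{\sigma_j}$ so that $m(y_j-v_j)\notin\Z\B_j$ for at least one $j$. Their union $\B$ is linearly independent, and $m\delta\notin\Z\B$. Let $R'$ be the Levi subsystem spanned by $\B$. Then $\delta\in\Z R'$ and $\Gamma(R')\subset\Z\B$, so Lemma \ref{lattices}(a) forces $R'=R$. Thus $\B$ is a root basis of $R$ to which Lemma \ref{lattices}(c) applies, and $\delta\notin M$.

We have $\Z\B\subset Q_y$, so $q\delta\in Q_y$. As the sum is direct, this gives
\begin{equation}\label{denominator}
q(y_j-\lambda_0)\in Q\quad\text{for all }j.
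\end{equation}
In the same way, $Q_y=Q$ would give $y_j-\lambda_0\in Q$ for all $j$, which contradicts \eqref{bad2}. So $Q_y\ne Q$, and $M$ is the unique maximal proper subgroup of $Q$ containing $Q_y$. In particular $M=M(y)$ depends only on $y$. So do the cosets $v_j+M$, since the vertices of $\sigma_j$ are congruent modulo $Q_{\sigma_j}\subset M$. We define the label of $y$ to be
\[
(v_1+M,\ \dots,\ v_p+M).
\]

These $p$ cosets are not all equal, for otherwise $\delta\in p(\mu_0-v_1)+M=M$. Shifting $y$ cyclically leaves $M$ unchanged and shifts the cosets. Hence $y$ and its cyclic shift have different labels.

\medskip
\emph{Step 3: the two ends of an edge have the same label.}
Let $\Phi$ be an edge of $K$ with endpoints $y\neq y'$. We first show that $Q_\Phi\ne Q$.

Suppose that $Q_\Phi=Q$, and choose vertices $v_j$ of $\sigma_j(\Phi)$. The element $p\mu_0-\sum_jv_j$ of $Q$ is then a sum of elements of the lattices $Q_{\sigma_j(\Phi)}$. By \eqref{hull}, the line $\mathrm{aff}\,\Phi$ therefore contains a point $u\in(\lambda_0+Q)^p$. Let $\kappa$ generate the infinite cyclic group of vectors in $Q^p$ parallel to this line. By \eqref{denominator},
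\[
y=u+t\kappa,\qquad y'=u+t'\kappa
\]
with $t$ and $t'$ distinct elements of $\frac1q\Z$. Now
\[
\frac aq\le\frac a{q-1}\le\frac{a+1}q\qquad\text{for }0\le a\le q-1 .
\]
So the closed interval between $t$ and $t'$ contains some $s\in\frac1{q-1}\Z$. The point $u+s\kappa$ lies in $\Phi\subset K$ and violates \eqref{bad2}.

Thus $Q_\Phi$ is a proper subgroup of $Q$. It contains $Q_y$ and $Q_{y'}$, so it lies in $M(y)$ and in $M(y')$. Then $M(y')$ is a maximal proper subgroup containing $Q_y$, and hence $M(y')=M(y)$. Both $\sigma_j(y)$ and $\sigma_j(y')$ are faces of $\sigma_j(\Phi)$, whose vertices are congruent modulo $Q_\Phi\subset M(y)$. So the labels of $y$ and $y'$ agree.

\medskip
By Step 3 the label is constant on the vertices of each component of $K$. By Lemma \ref{barycenter}, some component contains a vertex together with its cyclic shift. This contradicts Step 2.
\end{proof}

\subsection{The groups $G_2$ and $F_4$, and proof of the main theorem}

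\begin{proposition}\label{folded}
Theorem \ref{main} holds in types $G_2$ and $F_4$.
\end{proposition}

\begin{proof}
Let $(\lambda,\mu)$ be admissible. A Coxeter element $c$ has characteristic polynomial $t^2-t+1$ or $t^4-t^2+1$. So $1-c$ has determinant one and is an automorphism of the lattice $\Gamma$. Since $(1-c)\lambda\in\Gamma$, we get $\lambda\in\Gamma$, and then $\mu\in\Gamma$.

The group $G$ is the fixed subgroup of a diagram automorphism $\tau$ of a group $\widetilde G$ of type $D_4$, respectively $E_6$. The restriction map $\pi$ is a $W$-equivariant isomorphism from the $\tau$-fixed subspace of $\widetilde\Lambda_\R$ onto $\Lambda_\R$. Let $\iota$ be its inverse. It preserves dominance, because the simple coroots of $G$ are the sums over the $\tau$-orbits of simple coroots of $\widetilde G$.

A long simple root of $G$ is the restriction of a $\tau$-fixed simple root of $\widetilde G$. By equivariance, $\iota(\Ql)\subset\widetilde Q$. So \eqref{table} shows that $\iota(\Gamma)$ lies in $2\widetilde Q$, respectively $6\widetilde Q$, and hence in $\widetilde\Gamma$. Thus $(\iota\lambda,\iota\mu)$ is admissible. We conclude by Proposition \ref{typeE} and Lemma \ref{lift}.
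\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a product of groups, the sets $wt_\lambda(g)$ and the lattice $\Gamma$ are the products of those of the factors. So we may assume that $G$ is simple. Type $A$ is Howard's theorem, and the other types are Propositions \ref{classical}, \ref{typeE} and \ref{folded}.
\end{proof}

\subsection{Failure for pairs which are not admissible}

We use the stabilizer obstruction to descent, as in \cite{Kumar}. It is also the reason for Howard's example in $\mathrm{SO}(5,\C)$.

\begin{lemma}\label{stabilizer}
Suppose that $L_\lambda$ descends for the $\mu$-linearization, and that $x\in F$ is $\mu$-semistable. If $wt_\lambda(x)\subset\nu+M$ for a weight $\nu$ and a subgroup $M\subset\Lambda$, then $\mu\in\nu+M$.
\end{lemma}

\begin{proof}
Let $t\in T$ satisfy $e^\gamma(t)=1$ for all $\gamma\in M$. Then $t$ fixes $x$ and acts on the fiber of $L_\lambda$ at $x$ by $e^{\mu-\nu}(t)$. Descent forces this scalar to be $1$. As this holds for all such $t$, we have $\mu-\nu\in M$.
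\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(a) and (b)]
(a) Admissible pairs are saturated by Theorem \ref{main}, and saturation implies descent. Suppose that $L_\lambda$ descends and that $\mu$ is central. Fix $w\in W$ and a root basis $\B$. Let $G_\B\supset T$ be the connected subgroup with root system $R\cap\Z\B$.

For $g\in G_\B$ we have $wt_\lambda(g\dot w)\subset w\lambda+\Z\B$. Each element of $W_\B\,w\lambda$ belongs to $wt_\lambda(g\dot w)$ for $g$ in a nonempty Zariski open subset of $G_\B$, so for general $g$ they all do. For such $g$ the point $[g\dot wv_\lambda]$ is $\mu$-semistable, because $\mu$ is central. Lemma \ref{stabilizer} gives $w\lambda-\mu\in\Z\B$. Hence the pair is admissible.

(b) Let $2\rho\in Q$ be the sum of the positive roots, and put $\lambda'=\lambda+2adN\rho$ with $a\in\N$. Since $2d\rho\in\Gamma$, the pair $(\lambda',\mu)$ is not admissible. Since $\rho$ is regular, $\mu$ is central for $\lambda'$ when $a$ is large. Now apply (a).
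\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
If $d$ divides $N$ and $\lambda-\mu\in Q$, then $(N\lambda,N\mu)$ is admissible, hence saturated. Conversely, suppose that $(N\lambda,0)$ is saturated for every dominant $\lambda\in Q$. Then $N\lambda\in\Gamma$ by Theorem \ref{converse}(a). The dominant elements of $Q$ generate $Q$, so $NQ\subset\Gamma$ and $d$ divides $N$.
\end{proof}

\subsection{Descent implies saturation for large $\lambda$}

\begin{proof}[Proof of Theorem \ref{converse}(c)]
Suppose there is no such constant. Then there are a parabolic subgroup $P$, with associated fundamental weights $\varpi_i$ $(i\in I)$, and pairs $z_n=(\lambda_n,\mu_n)$ with the following properties. We have $P_{\lambda_n}=P$, the coefficient of each $\varpi_i$ in $\lambda_n$ tends to infinity, $L_{\lambda_n}$ descends, and $z_n$ is not saturated. For $x\in G/P$ put
\[
A(x)=\{(\varpi_i,\nu)\mid i\in I,\ \nu\in wt_{\varpi_i}(x)\}.
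\]
By Lemma \ref{sum}, $\mu_n\in wt_{\lambda_n}(x)$ means $z_n\in\N A(x)$, and semistability of $x$ means $z_n\in\R_{\ge0}A(x)$. There are finitely many sets $A(x)$. Passing to a subsequence, we obtain one point $x$ such that, with $A=A(x)$, every $z_n$ lies in $\R_{\ge0}A$ but not in $\N A$.

\medskip
\emph{Step 1: passing to a face.}
Write each $z_n$ as a nonnegative combination of $A$, and split the coefficients into integer and fractional parts. After passing to a further subsequence,
\[
z_n=z+\sum_{a\in A'}c_{n,a}\,a,
\]
where $z\in\R_{\ge0}A$ is a fixed lattice point, $A'\subset A$, and the integers $c_{n,a}$ tend to infinity. Let $A_0$ be the set of elements of $A$ in the smallest face of $\R_{\ge0}A$ containing $A'$.

Some multiple of $\sum_{a\in A'}a$ is a combination of all the elements of $A_0$ with positive integer coefficients. So for large $n$, adding $z_n-z$ carries any given element of $\Z A_0$ into $\N A_0$, and any given element of $\R A_0$ into $\R_{\ge0}A_0$. In particular
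\begin{equation}\label{hole}
z\notin\N A+\Z A_0 .
\end{equation}

The set $A'$ contains an element with first entry $\varpi_i$ for each $i\in I$. Hence there is a cocharacter $\xi$ such that $A_0$ consists of those $(\varpi_i,\nu)$ for which $\nu$ maximizes $\xi$ on $wt_{\varpi_i}(x)$. Equivalently, $A_0=A(x_0)$ with $x_0=\lim_{t\to\infty}\xi(t)x$.

\medskip
\emph{Step 2: local coordinates.}
Put $\varpi=\sum_{i\in I}\varpi_i$ and choose a vertex $w\varpi$ of $\cwt_\varpi(x_0)$. The only way to write $w\varpi$ as a sum of one weight from each $V_{\varpi_i}$ is $\sum_i w\varpi_i$. So $(\varpi_i,w\varpi_i)\in A_0$ for all $i$. These elements generate the kernel of the map
\[
\theta:\Big(\bigoplus_{i\in I}\Z\varpi_i\Big)\times\Lambda\to\Lambda,\qquad\theta(\lambda,\nu)=\nu-w\lambda .
\]

Let $s_i\in V_{\varpi_i}^*$ be the coordinate of weight $w\varpi_i$. The open set $\Omega\subset G/P$ on which no $s_i$ vanishes is the big cell around $\dot wP$, and it contains $x$. It is $T$-equivariantly a vector space whose coordinates are indexed by distinct roots. For $y\in\Omega$, let $S(y)$ be the set of roots at which $y$ has a nonzero coordinate. The ring of functions on $\Omega$ is generated by the coordinates, and also by the ratios $s/s_i$ with $s\in V^*_{\varpi_i}$. Comparing the weights of the eigenfunctions which are nonzero at $y$, we get
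\begin{equation}\label{chart}
\theta(\N A(y))=\N S(y).
\end{equation}

Put $S=S(x)$ and $S_0=S\cap\ker\xi$. The form $\xi\circ\theta$ is nonpositive on $A$ and vanishes there exactly on $A_0$. Hence $\xi\le0$ on $S$ and $\theta(\N A_0)=\N S_0$. By \eqref{hole}, the weight $\gamma=\theta(z)\in\R_{\ge0}S$ does not lie in $\N S+\Z S_0$.

\medskip
\emph{Step 3: an obstruction to descent.}
By Carath\'eodory's theorem there is a subset $S_1\subset S$, linearly independent modulo $\R S_0$, with $\gamma\in\R_{\ge0}S_1+\R S_0$. Put $M=\Z(S_0\cup S_1)$. Then $\gamma\notin M$, since otherwise its coefficients on $S_1$ would be nonnegative integers and $\gamma$ would lie in $\N S+\Z S_0$.

Let $x'\in\Omega$ be obtained from $x$ by setting the coordinates outside $S_0\cup S_1$ equal to zero. It has the same limit $x_0$ under $\xi$, so $A_0\subset A(x')$. By \eqref{chart} we have $z\in\R_{\ge0}A(x')+\R A_0$. Step 1 then gives $z_n\in\R_{\ge0}A(x')$ for large $n$, so $x'$ is semistable for $z_n$. But $wt_{\lambda_n}(x')\subset w\lambda_n+M$ by \eqref{chart}, whereas
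\[
\mu_n-w\lambda_n=\theta(z_n)\in\gamma+\Z S_0
\]
does not lie in $M$. This contradicts Lemma \ref{stabilizer}.
\end{proof}

\section{Normality}\label{normality}

Let $Z\subset T$ be the finite group on which $e^\gamma$ is trivial for all $\gamma\in\Gamma$. For $G=\SL(n,\C)$ it is the center. In that case it acts trivially on the ring below, and the following statement is the projective normality theorem of \cite[\S5]{Howard}.

\begin{theorem}
Let $X$ be the closure of any $T$-orbit in $G/P_\lambda\subset\mathbb P(V_\lambda)$. Then $X/Z$ is a normal toric variety. If $w\lambda-\lambda\in\Gamma$ for all $w\in W$, and $Z$ acts through the $\lambda$-linearization, then the ring of $Z$-invariants in the homogeneous coordinate ring of $X$ is integrally closed.
\end{theorem}

\begin{proof}
The weight $d\lambda$ always satisfies the hypothesis of the second statement, so it suffices to prove that statement. Let $X$ be the closure of $T\cdot x$. By Lemma \ref{sum}, its homogeneous coordinate ring is the algebra of the semigroup
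\[
\{(N,\nu)\mid N\ge0,\ \nu\in wt_{N\lambda}(x)\}.
\]
The $Z$-invariants are spanned by those elements with $\nu\in N\lambda+\Gamma$. For any $\nu\in N\lambda+\Gamma$ the pair $(N\lambda,\nu)$ is admissible. So by Theorem \ref{main} the semigroup of invariants is
\[
\{(N,\nu)\mid N\ge0,\ \nu\in N\,\cwt_\lambda(x),\ \nu-N\lambda\in\Gamma\}.
\]
This is the intersection of a rational polyhedral cone with a lattice. Its algebra is therefore integrally closed \cite[Proposition 13.5]{Sturmfels}.
\end{proof}

\end{document}
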